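\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nr}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigo}{\mathcal O}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{The optimal higher-order term for Anderson acceleration, and its exact effect on quadratically converging fixed point methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evans, Pollock, Rebholz and Xiao showed that Anderson acceleration of depth $m$ multiplies the linear convergence rate by the gain of its optimization problem, up to the squares of all stored residuals. They assume upper and lower bounds on the optimization coefficients. We show that, with the upper bound alone, the higher-order term is the product of the two largest residuals, and that this is optimal. The worst-case order for a quadratically converging method is then exactly the root of $\sigma^{m+1}=\sigma+1$. Next we show that the upper bound holds automatically, from any starting point, until the residual drops quadratically. The bound is explicit, and is sharp for affine contractions. Both estimates extend to a class of noncontractive operators. Finally, with no hypothesis on coefficients or angles, we prove that for most initial windows the acceleration lowers the order of a nondegenerate method from $p\ge2$ to exactly the root of $\tau^{m+1}=\tau^m+p-1$.
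\end{abstract}

\section{Introduction}

Anderson acceleration \cite{anderson} solves $g(x)=x$ by combining the last $m+1$ iterates, with coefficients that minimize the norm of the combined residual. It is widely used in electronic structure and flow computations; see \cite{WaNi} for background. Toth and Kelley \cite{ToKe} proved local convergence for smooth contractions, assuming for $m\ge2$ that the coefficients stay bounded. Evans, Pollock, Rebholz and Xiao \cite{EPRX} then located the source of the speedup. With residuals $r_k=g(x_k)-x_k$, contraction constant $\kappa$, damping factors $\beta_k$ and optimization gains $\theta_k\le1$, their main result is
\begin{equation}\label{eqn:EPRX}
\nr{r_{k+1}}\le\theta_k(1-\beta_k+\beta_k\kappa)\nr{r_k}+\sum_{j=0}^m\bigo\big(\nr{r_{k-j}}^2\big).
\end{equation}
The coefficients are assumed bounded, with the newest one away from zero and the oldest one away from one. The quadratic terms are their explanation for the observed slowing of quadratically converging methods.

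Pollock and Rebholz \cite{PR} reduced the higher-order term to $\bigo(\sqrt{1-\theta_k^2}\nr{r_k}\sum_j\nr{r_{k-j}})$ and admitted noncontractive operators. For $m\ge2$ they assume that the residual differences are uniformly linearly independent. In that framework Rebholz and Xiao \cite{RX} obtained the root of $\tau^{m+1}=\tau^m+1$ as the order of the accelerated Newton method; see also \cite{Xiao}. The same number is classical for the multipoint secant method with points in uniformly general position \cite[\S11.3]{OR}. The a priori rates of \cite{GLZ,LZ} are extended to nonlinear problems by constraining the coefficients. Some restriction is needed for $m\ge2$. Suitably chosen minimizers can diverge from points arbitrarily close to the solution \cite[Proposition S7.2]{LZ}, and global convergence can fail even when all minimizers are unique \cite{QLD}.

This paper determines the correct higher-order term in \eqref{eqn:EPRX}, and examines when any hypothesis on the coefficients is needed. There are three main results.

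The first is that, for bounded coefficients, the sum in \eqref{eqn:EPRX} can be replaced by the product of the two largest residuals (Theorem \ref{thm:product}). No lower bounds are required. For $m=1$ a product form is already in \cite{PR}. For every $m\ge2$ we give a run that satisfies all hypotheses of \cite{EPRX} and attains the product, so the remainder of \cite{PR} is false under those hypotheses (Theorem \ref{thm:sharp}). The worst-case order for quadratically converging methods is therefore the root $\sigma_m>1$ of $\sigma^{m+1}=\sigma+1$. The remainder in \eqref{eqn:EPRX} corresponds to the smaller order $2^{1/(m+1)}$.

The second result has no hypothesis on coefficients or angles (Theorem \ref{thm:free}). From any starting point, the coefficients obey an explicit bound, and the estimate holds with a remainder proportional to $\sqrt{1-\theta_k^2}\nr{r_k}$. This can only end at a step where the residual has fallen to the order of the product of two earlier ones. For undamped affine contractions it never ends, and the supremum of the $\ell_1$ norm of the coefficients is exactly $1+2\sum_{i=1}^m(\kappa/(1-\kappa))^i$. A one-sided bound for $m=1$ was known \cite{DHK}.

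The third result proves the slowing of quadratically converging methods, which an upper bound on the residual cannot do. For all but a vanishing fraction of initial windows near the solution, the unmodified iteration converges with order exactly the root of $\tau^{m+1}=\tau^m+1$ (Theorem \ref{thm:order}). At depth two, for example, order $2$ typically becomes $1.465\ldots$, and in the worst case with bounded coefficients it becomes $1.324\ldots$.

Notation is fixed in \S\ref{sec:aa}, and \S\ref{sec:tech} contains the two lemmas behind the residual estimates of \S\ref{sec:rates}. The typical order is found in \S\ref{sec:order}. The examples in \S\ref{sec:examples} show that the estimates are sharp, and the last section records what remains open.

\section{Anderson acceleration}\label{sec:aa}

Let $X$ be a real Hilbert space, $g:X\to X$, and $f(x)=g(x)-x$.

\begin{alg}[Anderson iteration]\label{alg:aa}
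Fix a depth $m\ge1$, damping factors $0<\beta_k\le1$, and $x_0\in X$.\\
Step $k$, for $k=0,1,2,\ldots$: put $l=l_k=\max\{0,k-m\}$.\\
\indent [a.] Compute $r_k=f(x_k)$, and stop if $r_k=0$.\\
\indent [b.] Choose $\alpha_l^k,\ldots,\alpha_k^k$ with sum one that minimize the norm of $r_k^\alpha=\sum_{j=l}^k\alpha_j^kr_j$.\\
\indent [c.] With $x_k^\alpha=\sum_{j=l}^k\alpha_j^kx_j$, set $x_{k+1}=x_k^\alpha+\beta_kr_k^\alpha$.
\end{alg}

Our $r_k$ is the $w_{k+1}$ of \cite{EPRX}. We call $(x_l,\ldots,x_k)$ the \emph{window} of step $k$. One can also begin at step $m$ from a \emph{prescribed window} $(x_0,\ldots,x_m)$. The choice $x_j=g(x_{j-1})$ for $1\le j\le m$ is the \emph{delayed start}, which is used in \cite[\S5.3]{EPRX}.

Define the gain, the size of the coefficients, and the damped rate by
\[
\theta_k=\frac{\nr{r_k^\alpha}}{\nr{r_k}},\qquad A_k=\sum_{j=l}^k|\alpha_j^k|,\qquad \kappa_k=1-\beta_k+\beta_k\kappa .
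\]
Since $r_k^\alpha$ is the projection of the origin onto the affine hull of $r_l,\ldots,r_k$,
\begin{equation}\label{eqn:orth}
(r_j,r_k^\alpha)=\nr{r_k^\alpha}^2,\qquad \nr{r_j-r_k^\alpha}^2=\nr{r_j}^2-\nr{r_k^\alpha}^2,\qquad l\le j\le k .
\end{equation}

\section{Technical preliminaries}\label{sec:tech}

We need an expansion of the residual and a bound on the coefficients. The operator is subject to the following conditions.

\begin{assumption}\label{assume:g}
The operator $g$ is $C^1$, and there are $\kappa>0$, $\hat\kappa\ge0$ and $0\le\nu<1$ such that, for all $x,y,u\in X$,
\[
\nr{g'(x)}\le\kappa,\qquad \nr{g'(x)-g'(y)}\le\hat\kappa\nr{x-y},\qquad (g'(x)u,u)\le\nu\nr u^2 .
\]
\end{assumption}

The contractions of \cite{EPRX} satisfy this with $\nu=\kappa$, but $\kappa\ge1$ is allowed. The map $-f$ is Lipschitz and strongly monotone. Hence $f$ is a bijection with $\nr{f(x)-f(y)}\ge(1-\nu)\nr{x-y}$, and $g$ has a unique fixed point $x^*$. We write $L=\hat\kappa/(1-\nu)^2$.

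\subsection{Expansion of the residual}

In \cite{EPRX,PR} the residual is expanded along consecutive iterates. We expand about the point whose true residual is $r_k^\alpha$.

\begin{lemma}\label{lem:exp}
Under Assumption \ref{assume:g}, $r_{k+1}=M_kr_k^\alpha+E_k$, where the linear operator $M_k$ satisfies $\nr{M_k}\le\kappa_k$ and $(M_ku,u)\le(1-\beta_k(1-\nu))\nr u^2$, and
\begin{equation}\label{eqn:E}
\nr{E_k}\le LA_k\sum_{j=l}^k|\alpha_j^k|\nr{r_j-r_k^\alpha}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Integrating $f'$ from $x_k^\alpha$ to $x_{k+1}$ gives the identity, with
\begin{equation}\label{eqn:M}
M_k=(1-\beta_k)I+\beta_k\int_0^1g'(x_k^\alpha+t\beta_kr_k^\alpha)\,dt,\qquad E_k=f(x_k^\alpha)-r_k^\alpha .
\end{equation}
The bounds on $M_k$ follow. Let $\hat x=f^{-1}(r_k^\alpha)$ and $N(x)=f(x)-f(\hat x)-f'(\hat x)(x-\hat x)$, so that $\nr{N(x)}\le\frac{\hat\kappa}2\nr{x-\hat x}^2$. The coefficients sum to one, so $E_k=N(x_k^\alpha)-\sum_j\alpha_j^kN(x_j)$. By Cauchy--Schwarz, $\nr{x_k^\alpha-\hat x}^2\le A_k\sum_j|\alpha_j^k|\nr{x_j-\hat x}^2$. Now use $A_k\ge1$ and $(1-\nu)\nr{x_j-\hat x}\le\nr{r_j-r_k^\alpha}$.
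\end{proof}

\subsection{Relating the optimization coefficients to the gains}

Fix $q>0$ and $0<b\le1$. We call step $i$ \emph{regular} if
\begin{equation}\label{eqn:regular}
\nr{r_{i+1}}\le q\nr{r_i^\alpha}\qquad\text{and}\qquad(r_{i+1},r_i^\alpha)\le(1-b)\nr{r_i^\alpha}^2 .
\end{equation}
When $q=1-b$ the first inequality implies the second. A regular step puts the new residual at a definite distance from the affine hull of the old ones. The link between near dependence and small residuals is familiar from GMRES, and is used for restarted and adaptive-depth methods in \cite{CDLS}. The next lemma turns it into an explicit bound for the sliding window. Put
\[
\gamma_j=\sum_{i=l}^j\alpha_i^k,\qquad \Theta_k=\prod_{i=l+1}^{k-1}\theta_i ,
\]
where an empty product equals one.

\begin{lemma}\label{lem:coef}
If steps $l,\ldots,k-1$ are regular, then the minimizer at step $k$ is unique, and for $l\le j<k$
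\begin{equation}\label{eqn:gamma}
|\gamma_j|\le\Big(\frac qb\Big)^{k-j},\qquad
|\gamma_j|\nr{r_j}\le\Big(\frac{1+q}b\Big)^{k-j}\,\frac{\sqrt{1-\theta_k^2}}{\Theta_k}\nr{r_k}.
\end{equation}
In particular,
\begin{equation}\label{eqn:A}
A_k\le1+2\sum_{i=1}^m(q/b)^i .
\end{equation}
\end{lemma}

\begin{proof}
For $l\le i<k$, let $h_i$ be the distance from $r_{i+1}$ to the affine hull of $r_l,\ldots,r_i$. All of $r_l,\ldots,r_i$ were used at step $i$. By \eqref{eqn:orth} their hull lies in the hyperplane $\{y:(y,r_i^\alpha)=\nr{r_i^\alpha}^2\}$. Thus \eqref{eqn:regular} gives
\begin{equation}\label{eqn:h}
h_i\ge b\nr{r_i^\alpha}=b\,\theta_i\nr{r_i},\qquad h_i\ge(b/q)\nr{r_{i+1}}>0 .
\end{equation}
So $r_l,\ldots,r_k$ are affinely independent, and the minimizer is unique.

Let $V_i$ be the span of the differences of $r_l,\ldots,r_i$. Let $\Pi$ be the orthogonal projection onto $V_k\cap V_j^\perp$, which has dimension $k-j$. Then $\Pi r_k^\alpha=0$, and $\Pi r_i=\Pi r_j$ for $i\le j$. Hence
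\[
0=\gamma_j\Pi r_j+\sum_{i>j}\alpha_i^k\,\Pi r_i .
\]
This makes $\gamma_j$ a barycentric coordinate of the origin in the simplex with vertices $\Pi r_j,\ldots,\Pi r_k$. The successive heights of that simplex are $h_j,\ldots,h_{k-1}$. Cramer's rule and Hadamard's inequality give
\[
|\gamma_j|=\frac{|\det(\Pi r_{j+1},\ldots,\Pi r_k)|}{h_j\cdots h_{k-1}}\le\sqrt{1-\theta_k^2}\,\prod_{i=j}^{k-1}\frac{\nr{r_{i+1}}}{h_i},
\]
where we used $\nr{\Pi r_k}\le\nr{r_k-r_k^\alpha}=\sqrt{1-\theta_k^2}\nr{r_k}$.

The first bound in \eqref{eqn:gamma} now follows from \eqref{eqn:h}. For the second, write the product as $(\nr{r_k}/\nr{r_j})\prod_{i=j}^{k-1}\nr{r_i}/h_i$. For $i>l$ use $\nr{r_i}/h_i\le1/(b\theta_i)$. For $i=l$ use $\nr{r_l}\le h_l+\nr{r_{l+1}}\le(1+q/b)h_l$. Finally, \eqref{eqn:A} follows from $\alpha_j^k=\gamma_j-\gamma_{j-1}$, with $\gamma_{l-1}=0$ and $\gamma_k=1$.
\end{proof}

\section{Convergence rates for general depth $m$}\label{sec:rates}

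We begin with an estimate that holds for any window and any minimizer.

\begin{theorem}[The higher-order term is a product]\label{thm:product}
Let Assumption \ref{assume:g} hold and let $k\ge1$. Let $R_k\ge R_k'$ be the two largest of the numbers $\nr{r_l},\ldots,\nr{r_k}$. Then
\[
\nr{r_{k+1}}\le\theta_k\kappa_k\nr{r_k}+2LA_k^2\,R_kR_k' .
\]
\end{theorem}

\begin{remark}
Since $2R_kR_k'\le R_k^2+(R_k')^2$, this implies \eqref{eqn:EPRX} at every depth whenever $A_k$ is bounded. For decreasing residuals and $k\ge m$, the product is $\nr{r_{k-m}}\nr{r_{k-m+1}}$.
\end{remark}

\begin{proof}
Let $\nr{r_J}=R_k$. By \eqref{eqn:orth}, $\nr{r_j-r_k^\alpha}\le\nr{r_j}$. The identity $\sum_j\alpha_j^k(r_j-r_k^\alpha)=0$ gives
\[
|\alpha_J^k|\nr{r_J-r_k^\alpha}\le\sum_{j\ne J}|\alpha_j^k|\nr{r_j-r_k^\alpha}\le A_kR_k' .
\]
The sum in \eqref{eqn:E} is therefore at most $2A_kR_kR_k'$, and Lemma \ref{lem:exp} completes the proof.
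\end{proof}

\begin{cor}\label{cor:sigma}
Let Assumption \ref{assume:g} hold, let $A_k$ be bounded, and let $x_k\to x^*$. Suppose either that $g'(x^*)=0$ and $\beta_k=1$, or that $\theta_k=0$ for $k\ge m$. Then there are $C,c>0$ with $\nr{r_k}\le C\exp(-c\,\sigma_m^k)$.
\end{cor}

\begin{proof}
In the first case, the segment in \eqref{eqn:M} lies within $\bigo(R_k)$ of $x^*$, so $\nr{M_k}=\bigo(R_k)$. Also $\nr{r_k^\alpha}\le R_k'$. In both cases, then, $\nr{r_{k+1}}\le CR_kR_k'$ for $k\ge m$. Put $a_k=-\log(C\nr{r_k})$. Then $a_{k+1}$ is at least the sum of the two smallest of $a_{k-m},\ldots,a_k$. On some window all $a_j$ are positive, so $a_j\ge c\,\sigma_m^j$ there for some $c>0$. This inequality persists because $\sigma_m^{k-m}+\sigma_m^{k-m+1}=\sigma_m^{k+1}$.
\end{proof}

We now drop the hypothesis on $A_k$. Assume $\beta=\inf_k\beta_k>0$, fix $0<\eta<\beta(1-\nu)$, and use in \eqref{eqn:regular} the values
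\[
q=\sup_k\kappa_k+\eta,\qquad b=\beta(1-\nu)-\eta .
\]
For a contraction with $\nu=\kappa$, these satisfy $q=1-b<1$. By Lemma \ref{lem:exp},
\begin{equation}\label{eqn:suff}
\text{step $k$ is regular whenever }\nr{E_k}\le\eta\nr{r_k^\alpha}.
\end{equation}

\begin{theorem}[Convergence of the residual with no coefficient hypothesis]\label{thm:free}
Let Assumption \ref{assume:g} hold, and run Algorithm \ref{alg:aa} from any $x_0$. Let $K\le\infty$ be the first step that is not regular. There is a constant $C=C(m,q,b)$ with the following properties.
\begin{enumerate}
\item At every step $k\le K$ the minimizer is unique, it satisfies \eqref{eqn:A}, and
\begin{equation}\label{eqn:free}
\nr{r_{k+1}}\le\bigg(\theta_k\kappa_k+CL\,\frac{\sqrt{1-\theta_k^2}}{\Theta_k}\nr{r_{l_k}}\bigg)\nr{r_k}.
\end{equation}
\item If $K<\infty$, then $\nr{r_{K+1}}\le CL\eta^{-1}\nr{r_{l_K}}\nr{r_{l_K+1}}$.
\end{enumerate}
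\end{theorem}

\begin{proof}
Lemma \ref{lem:coef} applies for $k\le K$, and $\nr{r_{j+1}}\le q\nr{r_j}$ for $j<k$. From $\alpha_j^k=\gamma_j-\gamma_{j-1}$ and \eqref{eqn:gamma},
\[
\sum_{j=l}^k|\alpha_j^k|\nr{r_j-r_k^\alpha}\le\nr{r_k-r_k^\alpha}+(1+q)\sum_{j=l}^{k-1}|\gamma_j|\nr{r_j}\le C\,\frac{\sqrt{1-\theta_k^2}}{\Theta_k}\nr{r_k}.
\]
Moreover $\nr{r_j-r_k^\alpha}\le\max\{1,q\}^m\nr{r_l}$. With a larger $C$, \eqref{eqn:E} and \eqref{eqn:A} give
\begin{equation}\label{eqn:E2}
\nr{E_k}\le CL\,\frac{\sqrt{1-\theta_k^2}}{\Theta_k}\nr{r_l}\nr{r_k},
\end{equation}
which proves the first assertion.

Let $k=K<\infty$. Then $\nr{E_k}>\eta\nr{r_k^\alpha}$ by \eqref{eqn:suff}. Hence $k\ge1$ and $\nr{r_{k+1}}\le(q/\eta)\nr{E_k}$. Regularity of the earlier steps gives $\nr{r_k}\le q^{k-l-1}\Theta_k\nr{r_{l+1}}$. Insert this into \eqref{eqn:E2} and enlarge $C$ once more.
\end{proof}

\begin{remark}
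Condition \eqref{eqn:regular} involves only computed vectors. If the algorithm is restarted from the newest iterate after each irregular step, then \eqref{eqn:A} and \eqref{eqn:free} hold at every step. For a contraction, induction then gives $\nr{r_k}\le q^k\nr{r_0}$ whenever $CL\nr{r_0}\le\eta q^m$. For affine $g$ no restart ever occurs.
\end{remark}

If the gains stay away from zero, the higher-order terms of the unmodified method cost only a constant factor over the whole run. Let $\rho_k=\prod_{j<k}\theta_j\kappa_j$. These numbers are automatically summable for a contraction.

\begin{cor}\label{cor:gain}
In the setting of Theorem \ref{thm:free}, suppose that $\theta_k\ge\theta_*>0$ for all $k$ and that $\sum_k\rho_k\le S$. There is $c=c(m,q,b,\eta,\kappa)>0$ such that, if $L\nr{r_0}\le c\,\theta_*^m/S$, then every step is regular and $\nr{r_k}\le2\rho_k\nr{r_0}$ for all $k$.
\end{cor}

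\begin{proof}
Suppose the steps before $k$ are regular and the bound holds up to index $k$. For $j\le k$, \eqref{eqn:E2} gives $\nr{E_j}\le\eps_j\nr{r_j^\alpha}$ with $\eps_j=CL\theta_*^{-m}\nr{r_{l_j}}$. Here $\sum_{j\le k}\eps_j\le2(m+1)Cc$. Choose $c$ so that this is at most $\eta$ and at most $\min\{1,\kappa\}\log2$. Then step $k$ is regular, and
\[
\nr{r_{k+1}}\le\rho_{k+1}\nr{r_0}\prod_{j\le k}(1+\eps_j/\kappa_j)\le2\rho_{k+1}\nr{r_0}.\qedhere
\]
\end{proof}

\section{Convergence order for quadratically converging iterations}\label{sec:order}

Corollary \ref{cor:sigma} describes the worst run with bounded coefficients. We now find the order of a typical run, assuming nothing about its coefficients. In this section Assumption \ref{assume:g} is replaced by a local condition.

\begin{assumption}\label{assume:Q}
The space is $X=\R^n$ with $n>m$, and $\beta_k=1$. The map $g$ is $C^1$ near its fixed point $x^*=0$, and $g'(x)=Q'(x)+\bigo(\nr x^p)$. Here $Q$ is a homogeneous polynomial map of degree $p\ge2$ with $\det Q'\not\equiv0$.
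\end{assumption}

For Newton's method at a nonsingular zero of a smooth map $F$, this holds with $p=2$ as soon as $F''(0)(v,\cdot)$ is invertible for one vector $v$.

Let $\tau\in(1,p)$ solve $\tau^{m+1}=\tau^m+p-1$. A run has \emph{exact order} $\tau$ if all its minimizers are unique and $\tau^{-k}\log(1/\nr{x_k})$ has a finite positive limit. In that case $\log\nr{x_{k+1}}/\log\nr{x_k}\to\tau$.

For $v=(v_0,\ldots,v_m)\in(\R^n)^{m+1}$, let $G(v)$ be the Gram determinant of $v_0,\ldots,v_{m-1}$. Let $c(v)$ be the coefficient of $v_0$ in the orthogonal projection of $v_m$ onto the span of these vectors. By Cramer's rule $c=H/G$ for a polynomial $H$. Put
\[
P(v)=G(v)H(v)\det Q'(v_0),\qquad \Psi(v)=-c(v)Q(v_0).
\]
The polynomial $P$ is nonzero, and is homogeneous in each $v_j$. We write $Q^j$ for the $j$th iterate of $Q$, and $B_\eps$ for the ball of radius $\eps$ about the origin.

\begin{theorem}[Exact order of a typical run]\label{thm:order}
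Let Assumption \ref{assume:Q} hold.
\begin{enumerate}
\item[(a)] The fraction of prescribed windows in $(B_\eps)^{m+1}$ whose run has exact order $\tau$ tends to one as $\eps\to0$.
\item[(b)] Suppose also that $P(v,Q(v),\ldots,Q^m(v))\not\equiv0$. Fix an integer $s>p$, and a smooth function $\chi$ supported in $\frac18\le\nr x\le8$ and equal to one on $\frac14\le\nr x\le4$. Let $\xi_0,\xi_1,\ldots$ be independent and uniform in any fixed ball about the origin, and put
\[
g_\xi(x)=g(x)+\sum_{i\ge0}2^{-si}\chi(2^ix)\,\xi_i .
\]
Almost surely, the fraction of points $x_0\in B_\eps$ for which the delayed start for $g_\xi$ has exact order $\tau$ tends to one as $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The perturbation in (b) is $\bigo(\nr x^s)$, and can be made as small as desired in $C^{s-1}$. The condition in (b) fails only on a proper algebraic set of maps $Q$. Indeed, take $Q(x)=\sum_ix_i^pe_{\pi(i)}$, where $\pi$ is the cycle $(1\,2\cdots m)$. Then $\det Q'\not\equiv0$, and the factors $G$ and $H$ are nonzero at $v=e_1$. For $m=1$ the delayed start coincides with Algorithm \ref{alg:aa}.
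\end{remark}

The proof compares two growth rates. The direction of $x_{k+m+1}$ is close to that of $\pm Q(x_k)$, so the polynomials that detect a degenerate window gain a factor $p$ in degree every $m+1$ steps. Over the same steps, $\log(1/\nr{x_k})$ gains the larger factor $\tau^{m+1}$. This leaves room to discard bad initial data step by step, as in the parameter exclusion arguments of dynamical systems.

Throughout, $\mu$ is the product of $m+1$ copies of the measure $dx/\nr x^n$. It is invariant under scaling each $x_j$ separately. In the next two subsections, constants depend only on $n$, $m$, $Q$, and the constant and neighborhood in Assumption \ref{assume:Q}.

\subsection{A single step}

Write a window as $x_j=t_jv_j$ with scales $t_0\ge\cdots\ge t_m>0$. Let $g_j=t_j^{-p}g(t_jv_j)$, which equals $Q(v_j)+\bigo(t_j)$ in $C^1$ on bounded sets. Put
\[
y_m=v_m-t_m^{p-1}g_m,\qquad y_j=v_j-t_j^{p-1}g_j-(t_m/t_j)y_m\quad(j<m).
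\]
With $\alpha_j=-c_jt_m/t_j$ for $j<m$, the combined residual is $-t_m(y_m-\sum_{j<m}c_jy_j)$. So the $c_j$ are the coefficients of the projection of $y_m$ onto the span of $y_0,\ldots,y_{m-1}$. The next iterate is $x_+=t_mt_0^{p-1}\Psi_t(v)$, where
\begin{equation}\label{eqn:Psi}
\Psi_t=-\sum_{j<m}c_j\Big(\frac{t_j}{t_0}\Big)^{p-1}g_j+\Big(\frac{t_m}{t_0}\Big)^{p-1}\Big(1+\sum_{j<m}c_j\frac{t_m}{t_j}\Big)g_m .
\end{equation}
For small, widely separated scales, $\Psi_t$ is close to $\Psi$. Euler's identity gives $Q(v_0)=Q'(v_0)v_0/p$ and $\nabla_{v_0}c\cdot v_0=-c$. Hence $\partial_{v_0}\Psi=-Q'(v_0)\big(cI+v_0(\nabla_{v_0}c)^T/p\big)$, and
\begin{equation}\label{eqn:jac}
\det\partial_{v_0}\Psi=(1-1/p)(-c)^n\det Q'(v_0).
\end{equation}

For a window $z$ with nonzero entries, let $\Phi(z)=(x_1,\ldots,x_m,x_+)$ be the next window. Define its directions and its separation by
\[
u(z)=\Big(\frac{x_j}{\nr{x_j}}\Big)_{j=0}^m,\qquad \varrho(z)=\max\Big\{\nr{x_0},\frac{\nr{x_1}}{\nr{x_0}},\ldots,\frac{\nr{x_m}}{\nr{x_{m-1}}}\Big\}.
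\]

\begin{lemma}\label{lem:step}
There is $C_0\ge1$ such that the following holds for $0<\delta\le\frac12$. On the set $\cG_\delta=\{z:|P(u(z))|\ge\delta,\ \varrho(z)\le\delta^{C_0}\}$ the minimizer is unique, and
\begin{enumerate}
\item[(i)] $\delta^{C_0}\le\nr{x_+}/(\nr{x_m}\nr{x_0}^{p-1})\le\delta^{-C_0}$;
\item[(ii)] the distance from $Q(u_0)$ to the line $\R x_+$ is at most $\varrho(z)\delta^{-C_0}$;
\item[(iii)] $\mu(\cG_\delta\cap\Phi^{-1}E)\le\delta^{-C_0}\mu(E)$ for every Borel set $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $C_0$, which is chosen last. Since $\delta\le\frac12$, constant factors can be absorbed into powers of $\delta$.

Take $t_j=\nr{x_j}$. The three factors of $P$ are bounded on unit vectors. So each has modulus at least $\delta/C$ at $u$, and also on a ball of radius $\delta/C$ about $u$. On that ball $y_j=v_j+\bigo(\varrho)$ in $C^1$. The vectors $y_0,\ldots,y_{m-1}$ are therefore independent, and Cramer's rule with \eqref{eqn:Psi} gives
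\begin{equation}\label{eqn:close}
\nr{\Psi_t-\Psi}_{C^1}\le C\varrho\,\delta^{-3},\qquad\nr\Psi_{C^2}\le C\delta^{-3}.
\end{equation}
We also have $\delta/C\le|c(u)|\le C/\delta$ and $\nr{Q(u_0)}=\nr{Q'(u_0)u_0}/p\ge\delta/C$. This proves (i) and (ii), with $C$ in place of $C_0$ in the conclusions.

For (iii), fix $x_1,\ldots,x_m$ and consider the map $F:x_0\mapsto x_+$. By \eqref{eqn:jac} and \eqref{eqn:close}, the inverse of $\partial_{v_0}\Psi(u)$ has norm at most $\delta^{-C}$. Let $x_0$ lie in the corresponding slice of $\cG_\delta$. By \eqref{eqn:close}, $F$ is injective on the ball of radius $\delta^C\nr{x_0}$ about $x_0$, and
\[
|\det F'(x_0)|\ge\delta^C\big(\nr{F(x_0)}/\nr{x_0}\big)^n .
\]
By (i), points of the slice with a common image have norms within a factor $\delta^{-C}$ of each other. Local injectivity separates them, so there are at most $\delta^{-C}$ such points, with a larger $C$. The area formula gives (iii) on each slice, and Fubini's theorem completes the proof.
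\end{proof}

\subsection{Excluding degenerate windows}

We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}. For a real polynomial $R$ of degree $d$, a convex body $B\subset\R^N$, and $E\subset B$ of positive measure, it states that $\sup_B|R|\le(4N|B|/|E|)^d\sup_E|R|$. Suppose $R\ne0$ is homogeneous in each $v_j$. Apply the inequality in a product of unit balls, to the points whose directions lie in a sublevel set of $|R|$. This gives
\begin{equation}\label{eqn:remez}
\big|\{u\in(S^{n-1})^{m+1}:|R(u)|\le\delta\}\big|\le C_R\,\delta^{1/d}.
\end{equation}
The range of $Q$ has interior points. Hence $P_J(v)=P(Q^J(v_0),\ldots,Q^J(v_m))$ is nonzero for every $J\ge0$, and \eqref{eqn:remez} applies to it.

\begin{prop}\label{prop:exclude}
There is $C_1$ with the following property. Let $\Lambda\ge C_1$, $T_0\ge C_1\Lambda$, and $T_j-T_{j-1}\ge C_1\Lambda$ for $1\le j\le m$. Let $\Omega_0$ be the set of windows with $\big|\log\nr{x_j}+T_j\big|\le\Lambda$ for all $j$. Outside a set of $\mu$-measure at most $e^{-\Lambda}$, every window in $\Omega_0$ generates a run with exact order $\tau$ and decreasing norms.
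\end{prop}

\begin{proof}
\emph{Thresholds.} Let $d=\deg P$. Since $\tau^{m+1}>p$, we can fix $\lambda\in(1,\tau)$ with $\lambda^{m+1}>p$. Fix $J$ so large that $N=(m+1)J$ satisfies $2C_0dp^J\le(\lambda-1)\lambda^N$. Put $k'=k$ for $k<N$ and $k'=k-N$ otherwise. Define
\[
\ell_k=dp^J\Big(k+2+C_0\sum_{i<k'}\ell_i\Big),\qquad\delta_k=e^{-\Lambda\ell_k}.
\]
The choice of $J$ gives $\ell_k\le C\lambda^k$ by induction. Here and below, $C$ does not depend on $C_1$, $\Lambda$ or $k$.

Let $z_k=(x_k,\ldots,x_{k+m})$ and $u_k=x_k/\nr{x_k}$. Let $\Omega_k$ be the set of $z_0\in\Omega_0$ such that $z_i\in\cG_{\delta_i}$ for all $i<k$.

\emph{Norms.} Extend the sequence $T_j$ by $T_{i+m+1}=T_{i+m}+(p-1)T_i$. Both $T_i$ and $T_{i+1}-T_i$ are at least $C_1\Lambda\tau^{i-2m}$. On $\Omega_k$, Lemma \ref{lem:step}(i) shows that $-\log\nr{x_j}$ satisfies the same recurrence for $i<k$, with errors at most $C_0\Lambda\ell_i$. Since $\sum_i\ell_i\tau^{-i}<\infty$,
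\begin{equation}\label{eqn:radii}
\big|\log\nr{x_j}+T_j\big|\le C\Lambda\tau^j,\qquad j\le k+m .
\end{equation}
Thus $\varrho(z_i)\le\exp(-(C_1\tau^{-2m}-C)\Lambda\tau^i)$ for $i\le k$. If $C_1$ is large, it follows that
\begin{equation}\label{eqn:gap}
\varrho(z_i)\,\delta_i^{-C_0}\le\delta_k,\qquad k'\le i\le k .
\end{equation}

\emph{Directions.} Let $z_0\in\Omega_k\setminus\Omega_{k+1}$. By \eqref{eqn:gap} with $i=k$, we must have $|P(u(z_k))|<\delta_k$. Suppose $k\ge N$. Lemma \ref{lem:step}(ii) and \eqref{eqn:gap} give
\[
Q(u_i)=s_iu_{i+m+1}+\bigo(\delta_k),\qquad|s_i|\le C,\qquad k'\le i<k .
\]
The map $Q$ is homogeneous, and Lipschitz on bounded sets. Applying the last relation $J$ times gives $Q^J(u_j)=s_j'u_{j+N}+\bigo(\delta_k)$ with $|s_j'|\le C$, for $k'\le j\le k'+m$. By the homogeneity of $P$,
\[
|P_J(u(z_{k'}))|\le C\delta_k .
\]
For $k<N$ the same inequality holds with $P$ in place of $P_J$.

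\emph{Measure.} In polar coordinates, $dx/\nr x^n$ is the product of $d\log\nr x$ and surface measure. By \eqref{eqn:remez} and \eqref{eqn:radii}, $z_{k'}$ lies in a set of $\mu$-measure at most $C(\Lambda\tau^k)^{m+1}\delta_k^{1/(dp^J)}$. Apply Lemma \ref{lem:step}(iii) $k'$ times. By the definition of $\ell_k$,
\[
\mu(\Omega_k\setminus\Omega_{k+1})\le C(\Lambda\tau^k)^{m+1}\delta_k^{1/(dp^J)}\prod_{i<k'}\delta_i^{-C_0}=C(\Lambda\tau^k)^{m+1}e^{-(k+2)\Lambda}.
\]
For large $C_1$ the sum over $k$ is at most $e^{-\Lambda}$.

\emph{Order.} On $\bigcap_k\Omega_k$ the norms decrease, and $-\log\nr{x_k}$ satisfies the recurrence with errors $\bigo(\lambda^k)$. The companion matrix is nonnegative and primitive, with Perron root $\tau>\lambda$. Hence $-\tau^{-k}\log\nr{x_k}$ converges. For large $C_1$ the limit is positive, by \eqref{eqn:radii}.
\end{proof}

\subsection{The initial steps}

We use the following elementary fact twice. Suppose that maps $F_\eps$ converge in $C^1$, near a compact set $W$, to a map whose Jacobian does not vanish on $W$. Then for small $\eps$,
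\begin{equation}\label{eqn:fact}
|W\cap F_\eps^{-1}E|\le D|E|
\end{equation}
with $D$ independent of $\eps$ and $E$. To see this, cover $W$ by finitely many balls on which every such $F_\eps$ is injective, with Jacobian bounded away from zero.

\begin{proof}[Proof of Theorem \ref{thm:order}(a)]
Write $x_k=\eps^{a_k}v_k$, where $a_k=1$ for $k\le m$ and $a_{m+i}=1+i(p-1)$ for $1\le i\le m$. For $m\le k<2m$, the vector $v_{k+1}$ is given by \eqref{eqn:Psi} with scales $t_j=\eps^{a_{k-m+j}}$. Every ratio of scales that occurs equals one or tends to zero. So, off an algebraic hypersurface, $\Psi_t$ converges locally in $C^1$ to a rational map $\Psi^{(k)}$.

Multiply the $j$th argument of $\Psi^{(k)}$ by $\omega^j$, and divide the result by $\omega^m$. This has the effect of multiplying each limiting ratio $t_i/t_j$ by $\omega^{i-j}$. As $\omega\to0$, the rescaled map tends to $\Psi$ in $C^1$ near any point where $P\ne0$. By \eqref{eqn:jac}, the Jacobian of $\Psi^{(k)}$ in its first argument is not identically zero. Each limiting step is therefore a local diffeomorphism off a closed null set. The same is then true of the composition $(v_0,\ldots,v_m)\mapsto(v_m,\ldots,v_{2m})$.

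Choose a compact set $W\subset(B_1)^{m+1}$, of nearly full measure, on which all these limiting steps are local diffeomorphisms and no $v_k$ vanishes. Near the image of $W$, Lebesgue measure is comparable to $\mu$. For small $\eps$, Proposition \ref{prop:exclude} applies to $(x_m,\ldots,x_{2m})$, with $T_j=a_{m+j}\log(1/\eps)$ and $\Lambda=C_1^{-1}\log(1/\eps)$. By \eqref{eqn:fact} and the scale invariance of $\mu$, exact order $\tau$ fails on a part of $W$ of measure $\bigo(\eps^{1/C_1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(b)]
All maps $g_\xi$ satisfy Assumption \ref{assume:Q} with the same $Q$ and uniform constants. Let $a_k=p^k$ for $k\le m$, and $a_{k+1}=a_k+(p-1)a_{k-m}$ afterwards. Put $w=n(s-p)(a_m+\cdots+a_{2m})$. Fix $K\ge2m+1$ such that $a_k-a_{k-1}\ge C_1(w+1)$ for all $k\ge K$.

\emph{The limiting run.} Choose a compact set $W\subset B_1$, of nearly full measure, on which $P(Q^i(v),\ldots,Q^{i+m}(v))\ne0$ for $0\le i\le K+1$. For $v_0\in W$, put $v_k=Q^k(v_0)$ for $k\le m$, and $v_{k+1}=\Psi(v_{k-m},\ldots,v_k)$ afterwards.

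We claim that $P\ne0$ on each window beginning at an index at most $K$, and that $v_{i(m+1)+j}$ is a nonzero multiple of $Q^{i+j}(v_0)$ for $0\le j\le m$, up to index $K+m$. This follows by induction. A window beginning at $i(m+1)$ is covered by the choice of $W$. Consider one beginning at $i(m+1)+j$ with $1\le j\le m$. Its first $m$ entries are nonzero multiples of $Q^{i+1}(v_0),\ldots,Q^{i+m}(v_0)$ in some order, so $G\ne0$. Its last entry is a nonzero multiple of its first, so $H\ne0$. Finally, $\det Q'(Q^{i+j}(v_0))\ne0$ by the choice of $W$.

With $x_0=\eps v_0$, formula \eqref{eqn:Psi} now gives $\eps^{-a_k}x_k\to v_k$ for $k\le K+m$, uniformly in $v_0\in W$ and in $\xi$.

\emph{The random window.} Fix $v_0\in W$ and a small $\eps$. For $m\le j\le2m$, choose $i_j$ with $1\le2^{i_j}\eps^{a_j}\nr{v_j}<2$. The function $\chi(2^{i_j}\cdot)$ equals one near $x_j$, and vanishes near the other iterates up to $x_{K+m}$. Condition on all other $\xi_i$, and let $\tilde g$ be $g_\xi$ with the terms $i_m,\ldots,i_{2m}$ removed. Then
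\[
g_\xi(x_j)=\tilde g(x_j)+\eps^{pa_j}\zeta_j,\qquad\zeta_j=2^{-si_j}\eps^{-pa_j}\xi_{i_j},\qquad m\le j\le 2m .
\]
The vector $\zeta=(\zeta_m,\ldots,\zeta_{2m})$ is uniform on a product of balls. This product shrinks to the origin, and its volume is comparable to $\eps^w$.

In \eqref{eqn:Psi}, $\zeta_j$ is simply added to the scaled value of $\tilde g$ at $x_j$. As functions of $\zeta$ on a small fixed ball, the scaled iterates therefore converge in $C^1$ to those of the limiting run modified by
\[
v_{j+m+1}=-c(v_j,\ldots,v_{j+m})\big(Q(v_j)+\zeta_j\big),\qquad m\le j\le2m .
\]
The derivative of $\zeta\mapsto(v_{2m+1},\ldots,v_{3m+1})$ is block triangular, with invertible diagonal blocks $-cI$. The later steps are local diffeomorphisms by \eqref{eqn:jac}. So \eqref{eqn:fact} shows that the conditional law of $(x_K,\ldots,x_{K+m})$ is at most $D\eps^{-w}\mu$. By compactness and the uniform convergence, $D$ does not depend on $v_0\in W$ or on the conditioning.

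Apply Proposition \ref{prop:exclude} to $\tilde g$, with $T_j=a_{K+j}\log(1/\eps)$ and $\Lambda=(w+1)\log(1/\eps)$. The runs it provides have decreasing norms, so they stay where $\tilde g=g_\xi$. Thus exact order $\tau$ fails with probability at most $D\eps$.

By Fubini's theorem, the set of failing $v_0\in W$ has expected measure $\bigo(\eps)$. This is summable over $\eps=2^{-i}$, so almost surely the measure tends to zero along that sequence. Exhaust $B_1$, up to a null set, by countably many sets $W$. Passing from dyadic radii to all radii costs a factor of at most $2^n$.
\end{proof}

\section{Examples}\label{sec:examples}

Two examples show that the estimates of \S\ref{sec:rates} are sharp.

\subsection{The bound on the coefficients}

\begin{prop}\label{prop:affine}
Let $0<\kappa<1$ and $\beta_k=1$. The supremum of $A_k$, over all runs of Algorithm \ref{alg:aa} for affine maps with $\nr{g'}\le\kappa$, equals $1+2\sum_{i=1}^m(\kappa/(1-\kappa))^i$.
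\end{prop}

\begin{proof}
Here $E_k=0$, so all steps are regular with $q=\kappa$ and $b=1-\kappa$. The upper bound is \eqref{eqn:A}.

For the lower bound, let $g(x)=Mx$ on $\R^{m+1}$ with $M=aI+\delta Z$. Here $Ze_i=e_{i+1}$ for $0\le i<m$, $Ze_m=0$, and $a,\delta>0$ satisfy $a+\delta\le\kappa$. Start with $r_0=e_0$. By induction on $k\le m$, we have $r_k^\alpha=p_k(M)e_0$ and $r_{k+1}=Mp_k(M)e_0$. The polynomial $p_k=\sum_{i\le k}c_i(z-a)^i$ minimizes $\sum_ic_i^2\delta^{2i}$ subject to $p_k(1)=1$. Its coefficients $c_i$ are proportional to $(1-a)^i\delta^{-2i}$. So $p_k$ has degree $k$, and it tends to $\pi^k$ as $\delta\to0$, where $\pi(z)=(z-a)/(1-a)$.

The $\alpha_j^k$ are the coordinates of $p_k$ in the basis $1,zp_0,\ldots,zp_{k-1}$. With $\lambda=a/(1-a)$ we have $\pi^k=(1+\lambda)z\pi^{k-1}-\lambda\pi^{k-1}$. At step $m$, therefore, $\gamma_j\to(-\lambda)^{m-j}$ and $A_m\to1+2\sum_{i=1}^m\lambda^i$. Now let $a\to\kappa$.
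\end{proof}

\begin{remark}
The same example shows that the factor $1/\Theta_k$ in \eqref{eqn:E2} is needed for $m\ge2$. Add $\nr x^2e_0$ to $g$ near the origin, so that $E_m=(\nr{x_m^\alpha}^2-\sum_j\alpha_j^m\nr{x_j}^2)e_0$. Scale $x_0$ to zero, and then let $\delta\to0$. Relative to $\nr{x_0}$, the norm of $x_1$ tends to $a$, and the norms of $x_2,\ldots,x_m,x_m^\alpha$ tend to zero. Hence $\nr{E_m}/\nr{x_0}^2\to(1-a)\lambda^m$ and $\Theta_m\to0$. Since $\nr{r_m}/\Theta_m\le q^m\nr{r_0}$, the bound \eqref{eqn:E2} is attained up to a constant.
\end{remark}

\subsection{The product of the two largest residuals}

Consider the scalar map $h(t)=-t^2/(1-t)$, with residual $\varphi(t)=-t/(1-t)$. The \emph{secant weights} of two distinct points $t,t'$ are
\[
\frac{-\varphi(t')}{\varphi(t)-\varphi(t')}\qquad\text{and}\qquad\frac{\varphi(t)}{\varphi(t)-\varphi(t')}.
\]
They annihilate the residual, and they combine $t$ and $t'$ to the point $tt'$. At depth one this gives $x_{k+1}=x_kx_{k-1}$, so Theorem \ref{thm:product} and Corollary \ref{cor:sigma} are sharp for $m=1$.

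For larger depths we lift a scalar run to $\R^m$, where the minimizers become unique, and interpolate it by a smooth map. A lifting of this kind is used for divergent runs in \cite[\S5]{QLD}.

\begin{theorem}\label{thm:sharp}
Let $m\ge2$ and $\beta_k=1$. There are a $C^\infty$ contraction on $\R^m$ with bounded second derivative, and a convergent run of Algorithm \ref{alg:aa}, with the following properties.
\begin{enumerate}
\item The residual norms decrease, and all minimizers are unique. For $k\ge1$ they satisfy $A_k\le\frac97$, $\alpha_k^k\ge\frac12$ and $|\alpha_{l_k}^k|\le\frac17$. For $k\ge m$ the gain is zero.
\item $\nr{r_{k+1}}\ge\frac13\nr{r_{k-m}}\nr{r_{k-m+1}}$ for all but $\bigo(\log N)$ of the steps $k\le N$.
\item $\big(\log(1/\nr{r_k})\big)^{1/k}\to\sigma_m$.
\end{enumerate}
For a run from a prescribed window, one can have $g'(x^*)=0$ in addition.
\end{theorem}

\begin{proof}
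Let $\eps>0$ be small in terms of $m$.

\emph{The scalar run.} Put $t_j=\eps^{j+1}$ for $j\le m$, and write $\varphi_j=\varphi(t_j)$. For $k\ge m$, let $\alpha^k$ be $\omega_k$ times the secant weights of $(t_{k-m},t_{k-m+1})$, plus $1-\omega_k$ times those of $(t_{k-1},t_k)$. Then $\sum_j\alpha_j^k\varphi_j=0$, and we set
\[
t_{k+1}=\sum_j\alpha_j^kt_j=\omega_kt_{k-m}t_{k-m+1}+(1-\omega_k)t_{k-1}t_k .
\]
On the \emph{blocks} $2^im\le k\le2^im+m-2$, for $i\ge0$, take $\omega_k=\eps^{9^k}$. At all other steps choose $\omega_k$ so that
\begin{equation}\label{eqn:min}
t_{k+1}=\min\{t_{k-m}t_{k-m+1}/2,\ t_k/8\}.
\end{equation}
By induction, $0<\omega_k\le\frac12$ and $t_{k-1}t_k\le t_{k+1}\le t_k/8$, and hence $t_k\ge\eps^{2^k}$. Indeed, the minimum in \eqref{eqn:min} exceeds $t_{k-1}t_k$, and in a block $t_{k+1}\le2t_{k-1}t_k$. Each pair of secant weights thus lies in $[-\frac17,0)\times(1,\frac87]$. This gives the stated bounds on $\alpha^k$, and also $\alpha_{k-m}^k\ne0$.

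Once the first entry in \eqref{eqn:min} is the minimum, it remains so until the next block, because it shrinks by a factor of at least $64$ per step. Suppose a block ends at step $K$, and the second entry is used at steps $K+1,\ldots,K+2m-1$. Then
\[
t_{K+2m}/8\ge64^{-m}t_{K-1}t_K\ge t_{K+m}t_{K+m+1},
\]
so the first entry is the minimum at step $K+2m$. Consequently $t_{k+1}=t_{k-m}t_{k-m+1}/2$ for all but $\bigo(\log N)$ of the steps $k\le N$.

Put $a_k=-\log(t_k/2)$. At every step $a_{k-m}+a_{k-m+1}\le a_{k+1}\le2a_k$, and the left inequality is an equality outside the exceptional steps. It follows that $c\,\sigma_m^k\le a_k\le Ck^C\sigma_m^k$ for $k\ge1$.

\emph{The lifted run.} In $\R^m$, put $r_{m-1}=\varphi_{m-1}e_1$, and $r_j=r_{j+1}+t_je_{j+2}$ for $j=m-2,\ldots,0$. Let $x_{j+1}=x_j+r_j$ for $j<m$. For $k<m$, the vector $r_k$ is orthogonal to the differences of $r_0,\ldots,r_k$, and the consecutive differences are independent. So the unique minimizer puts all weight on $r_k$.

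For $k\ge m$, define $r_k$ and $x_{k+1}$ by
\[
\sum_j\alpha_j^kr_j=0,\qquad x_{k+1}=\sum_j\alpha_j^kx_j .
\]
Since $\alpha_{k-m}^k$ and $\alpha_k^k$ are nonzero, any $m$ consecutive residuals form a basis. Hence $\alpha^k$ is the unique minimizer, and $\theta_k=0$. It remains to find a smooth contraction with $g(x_k)=x_k+r_k$ for all $k$.

\emph{Flattening.} Define
\[
u_k=\frac{r_k}{\varphi_k},\qquad v_k=\frac{x_{k+1}-x_k}{t_{k+1}-t_k},\qquad d_k=\nr{u_k-u_{k-1}}+\nr{v_k-v_{k-1}}.
\]
Then $d_k\le8$ for $1\le k<m$. For $k\ge m$ the recurrences give
\[
\sum_j\alpha_j^k\varphi_j(u_j-u_{k-1})=0,\qquad
(t_{k+1}-t_k)(v_k-v_{k-1})=\sum_j\alpha_j^k\big(x_j-x_k-(t_j-t_k)v_{k-1}\big).
\]
The term $j=k-1$ vanishes in both sums, and the term $j=k$ vanishes in the second. For $j\le k-2$ we have $|\alpha_j^k|\le2\omega_k$. Therefore
\[
d_k\le C\omega_k\frac{t_{k-m}}{t_k}\max_{k-m<j<k}d_j\le\omega_k\,\eps^{-2^k}\max_{k-m<j<k}d_j .
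\]
The maximum has $m-1$ terms, and each block has $m-1$ steps. So if a block begins at $K$, induction gives $d_k\le8\eps^{9^K-2^{k+1}}$ for all $k\ge K$. Every $k\ge m$ satisfies $K\le k<2K$ for some such $K$, and then $9^K\ge3^{k+1}$. Thus $d_k\le\eps^{3^k}$ for $k\ge m$.

The sequences $u_k$ and $v_k$ therefore have limits $u$ and $v$, both equal to $e_1+\bigo(\eps)$. The $x_k$ converge as well, and we translate their limit to the origin. Then
\[
x_k=t_kv+\bigo(t_k\eps^{3^k}),\qquad r_k=\varphi_ku+\bigo(t_k\eps^{3^k}),\qquad k\ge m-1 .
\]
For every $k\ge0$, both $\nr{x_k}$ and $\nr{r_k}$ equal $(1+\bigo(\eps))t_k$. Together with the properties of $t_k$, this proves the claims about the residual norms.

\emph{Interpolation.} Cut $h$ off smoothly outside $[-2\eps,2\eps]$, so that $h'=\bigo(\eps)$ on $\R$. With $\ell(x)=(x,v)/\nr v^2$, put
\[
g_0(x)=\ell(x)(v-u)+h(\ell(x))\,u .
\]
Then $\nr{g_0'}=\bigo(\eps)$ and $g_0(t_kv)=t_kv+\varphi_ku$. The defect $\Delta_k=x_k+r_k-g_0(x_k)$ is thus $\bigo(t_k\eps^{3^k})$ for $k\ge m-1$. For $k<m-1$ it equals $x_{k+1}-g_0(x_k)=\bigo(\eps t_k)$.

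Let $\psi$ be smooth and supported in $B_{1/2}$, with $\psi(0)=1$, and set
\[
g(x)=g_0(x)+\sum_k\psi\big((x-x_k)/t_k\big)\Delta_k .
\]
The supports are disjoint, and $\eps^{3^k}=o(t_k^N)$ for every $N$. So the sum is $C^\infty$, compactly supported and flat at the origin, and its derivative is $\bigo(\eps)$. This $g$ has the required properties.

For the last assertion, discard the indices $k<m-1$, keep the $r_k$, and replace $x_k$ by $t_ku$. The recurrences still hold. Now $v=u$, so the same interpolation gives $g'(0)=0$.
\end{proof}

\begin{remark}
If minimizers need not be unique, the order $\sigma_m$ also occurs with $g'(x^*)=0$ from a single starting point. Take the cut-off scalar map $h$ and $x_0=\eps$. When a window holds three distinct nonzero points of $[-\eps,\eps]$, affine combinations of two sets of secant weights produce any next iterate; compare \cite[Proposition S7.2]{LZ}. Finitely many such steps lead to the window $(t_0,\ldots,t_m)$.
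\end{remark}

\section{Conclusion}

With bounded coefficients, the higher-order term in the gain estimate of \cite{EPRX} is the product of the two largest residuals, and this product is attained. The coefficients are bounded automatically until the residual drops quadratically. For a quadratically converging method, acceleration of depth $m$ gives order $\sigma_m$ in the worst case with bounded coefficients, and order $\tau<2$ in the typical nondegenerate case.

Two limitations remain. Without a restart, Theorem \ref{thm:free} gives no bound on the coefficients after the first irregular step. Theorem \ref{thm:order} covers prescribed windows and, for almost every perturbed map, the delayed start. For $m\ge2$ we have not proved it for the gradually growing window of Algorithm \ref{alg:aa}.

\end{document}
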